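# Representations as convolution idempotents: a short proof of the Nistor–Troitsky theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G\to B$ be a bundle of compact Lie groups with representation theoretic finite holonomy. Nistor and Troitsky proved that $\mathcal G$-equivariant vector bundles on $B$ are the same as finitely generated projective $C^*(\mathcal G)$-modules, and that $K^*_{\mathcal G}(B)\cong K_*(C^*(\mathcal G))$. We give an elementary proof in which both directions of the equivalence are formulas. A representation $\pi$ is itself an idempotent, since $\pi*\pi=\pi$. Conversely, every idempotent $e$ factors as $e(gh)=X(g)Y(h)$, and then $Y*e*X$ is a representation equivalent to $e$. The equality of the two gauge-equivariant indices follows.

## 1. The theorem

Let $B$ be a compact Hausdorff space and $\mathcal G\to B$ a locally trivial bundle of compact groups with typical fibre $G$. In [NT] the group $G$ is a Lie group, but this will play no role.

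In every formula, $g,h,s,t$ lie in one fibre $\mathcal G_b$, with unit $1_b$. Integrals are over that fibre, against normalised Haar measure. By local triviality, such integrals of continuous functions are continuous in the remaining variables.

**The algebra.** Let $C$ be the algebra of continuous functions $\mathcal G\to\mathbb C$, with

$$
(u*v)(g)=\int u(s)\,v(s^{-1}g)\,ds=\int u(gt^{-1})\,v(t)\,dt,\qquad u^*(g)=\overline{u(g^{-1})}.
$$

A matrix over $C$ is a continuous matrix-valued function, and the same formula multiplies such matrices.

Put $|u|_2=\sup_b\|u\|_{L^2(\mathcal G_b)}$. Let $\|u\|$ be the supremum over $b$ of the operator norm of $v\mapsto u*v$ on $L^2(\mathcal G_b)$. Then $\|u\|\le |u|_2\le |u|_\infty$. The completion of $C$ in $\|\cdot\|$ is $A=C^*(\mathcal G)$. We also write $*$ for its product.

**The categories.** Let $\mathrm{Vect}_{\mathcal G}(B)$ be the category of complex vector bundles on $B$ with a continuous, fibrewise linear action of $\mathcal G$.

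Let $\mathrm{Proj}(A)$ be the category of right modules isomorphic to some $e*A^n$, where $e\in M_n(A)$ is idempotent. The columns of $e$ generate this module. Hence the homomorphisms $e*A^n\to e'*A^m$ are the left multiplications by matrices $f$ with $f=e'*f*e$. We write $f\colon e\to e'$.

The continuous sections $\Gamma(E)$ of an equivariant bundle form a right $C$-module:

$$
(\xi\cdot u)(b)=\int u(t)\,t^{-1}\xi(b)\,dt. \tag{1}
$$

The isometric anti-automorphism $u\mapsto (g\mapsto u(g^{-1}))$ converts right modules into the left modules used in [NT].

**The $K$-groups.** Both categories are Banach categories: they are additive, their morphisms form Banach spaces, and composition is continuous. By definition, $K^j_{\mathcal G}(B)$ is Karoubi's group $K^j(\mathrm{Vect}_{\mathcal G}(B))$. These groups are 2-periodic. The group $K^0$ is the Grothendieck group, and $K^{-1}$ is built from pairs (object, automorphism) using direct sum, isomorphism and homotopy [K, II.3 and III.4].

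**The hypothesis.** Let $\widehat{\mathcal G}\to B$ be the covering whose fibre over $b$ is the set of classes of irreducible representations of $\mathcal G_b$. Over a trivialising set $N$ it is $N\times\widehat G$, with $\widehat G$ discrete. *Representation theoretic finite holonomy* means:

> **(FH)** Every point of $\widehat{\mathcal G}$ lies in a compact open subset.

**Theorem** ([NT, Theorem 5.2]).

**(a)** *The action (1) extends continuously to $A$, and $\Gamma\colon \mathrm{Vect}_{\mathcal G}(B)\to\mathrm{Proj}(A)$ is an equivalence of Banach categories. This does not require (FH).*

**(b)** *Under (FH), $\Gamma$ induces isomorphisms $K^j_{\mathcal G}(B)\cong K_j(A)$ for all $j$.*

Section 5 deduces the companion result [NT, Theorem 6.2], that the geometric and algebraic indices agree.

### Previous proofs

For trivial $\mathcal G$, part (b) is a case of the Green–Julg theorem [J].

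Nistor and Troitsky prove both parts under (FH), and remark without proof that (a) holds in general. Their argument is brief. It leaves to the reader the morphisms, the continuity of the action recovered from a module, and the passage to $K$-groups.

Emerson and Meyer [EM] treat second countable proper groupoids. They identify equivariant bundles with projections in the stabilised groupoid algebra, with no holonomy assumption. They obtain the $K$-theory isomorphism in the cocompact case when there are enough equivariant bundles. They work with equivariant Hilbert modules and the equivariant stabilisation theorem. Tu, Xu and Laurent-Gengoux [TXL, §5] prove related results for twisted $K$-theory.

### What is new

The contribution is the proof, which replaces the structural steps of [NT] by identities.

| Step | In [NT] | Here |
|---|---|---|
| $\Gamma(E)$ is projective | invariant metric, central cut-off from (FH), equivariant surjection and splitting | $\pi*\pi=\pi$ |
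| $\Gamma$ is fully faithful | left to the reader | evaluate at the units |
| Every projective module comes from a bundle | central cut-off, projectivity over $C(B)$, Swan's theorem, recovery of the $\mathcal G$-action | $\pi=Y*e*X$ |

Our proof of (a) uses no irreducible representations, invariant metrics, Hilbert modules or stabilisation. The recovered action is continuous because it is a convolution of continuous functions. The only theorems needed are Stone–Weierstrass, the open mapping theorem, and the description of ordinary vector bundles as ranges of continuous idempotent matrices.

The main point is Step 3 below, which I have not seen in the literature. The other ideas have known sources:

- Viewing a representation as an idempotent is classical. It underlies Julg's map [J]; see also [KW].
- Approximation by degenerate kernels goes back to Schmidt [S].
- The factorisation (4) is the usual characterisation of representative functions.
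- The central projections in §4 are those of [NT, Lemma 5.1]. We construct them directly.

No result of [NT], [EM] or [TXL] is used.

## 2. Two lemmas

The first lemma is standard. We shall apply it to three different ideals.

**Lemma 1.** *A dense two-sided ideal $I$ of a Banach algebra $R$ contains every idempotent of $R$.*

*Proof.* Given $e=e^2$, choose $x\in I$ with $\|e-exe\|<1$. The Neumann series gives an inverse $y$ of $exe$ in $eRe$. Then $e=y\,exe\in I$. ∎

The lemma applies equally to $M_n(I)\subset M_n(R)$.

**Lemma 2.** *If $e$ is an idempotent matrix over $A$, then $e$ has entries in $C$. So does $e*a$, for every matrix $a$ over $A$ of compatible size.*

*Proof.* Let $f,u,v,f'\in C$. By definition, $|f*u|_2\le\|f\|\,|u|_2$. Applying the involution gives $|v*f'|_2\le |v|_2\|f'\|$. By Cauchy–Schwarz,

$$
|f*u*v*f'|_\infty\le |f*u|_2\,|v*f'|_2\le \|f\|\,|u|_2\,|v|_2\,\|f'\|.
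$$

Passing to limits in $f$ and $f'$ shows that $a*u*v*a'\in C$ for all $a,a'\in A$.

These products span a two-sided ideal of $A$. It is dense, because $A$ is spanned by positive elements and each of these is a fourth power. Apply Lemma 1. ∎

## 3. Proof of (a)

### Step 1. A bundle is an idempotent

Call $\pi\in M_n(C)$ *multiplicative* if $\pi(gh)=\pi(g)\pi(h)$. We do not require $\pi(1_b)$ to be the identity matrix. The ranges of the idempotent matrices $\pi(1_b)$ form a vector bundle $E_\pi$, on which $\mathcal G$ acts continuously through $\pi$.

Every equivariant bundle $E$ has this form. Choose an ordinary vector bundle $E'$ with $E\oplus E'\cong B\times\mathbb C^n$, and put $\pi(g)=g\oplus0$.

A multiplicative matrix is an idempotent of $M_n(A)$:

$$
(\pi*\pi)(g)=\int\pi(s)\,\pi(s^{-1}g)\,ds=\pi(g). \tag{2}
$$

### Step 2. Sections and morphisms

For $\pi$ multiplicative and $f$ a matrix over $C$,

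$$
\pi*f=f\iff f(g)=\pi(g)f(1_b),\qquad f*\pi=f\iff f(g)=f(1_b)\pi(g). \tag{3}
$$

Indeed,

$$
(\pi*f)(g)=\pi(g)\int\pi(t^{-1})f(t)\,dt=\pi(g)\,(\pi*f)(1_b).
$$

This gives the first forward implication. Substituting $f(t)=\pi(t)f(1_b)$ in the integral gives its converse. The second equivalence is symmetric.

Let $\rho$ also be multiplicative. By Lemma 2, the elements of $\pi*A^n$ and the morphisms $\pi\to\rho$ are continuous functions. By (3), evaluation at the units therefore gives two linear bijections:

- The elements of $\pi*A^n$ are the functions $x(g)=\pi(g)\xi(b)$, with $\xi\in\Gamma(E_\pi)$.
- The morphisms $\pi\to\rho$ are the functions $f(g)=\rho(g)T_b=T_b\pi(g)$. Here $T\colon E_\pi\to E_\rho$ is an equivariant bundle map, extended by zero on $\ker\pi(1_b)$.

The maps $\xi\mapsto x$ and $T\mapsto f$ are bounded, so they are isomorphisms of Banach spaces. For $u\in C$ we have

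$$
(x*u)(1_b)=\int u(t)\,\pi(t^{-1})\xi(b)\,dt,\qquad (f*x)(1_b)=T_b\,\xi(b).
$$

The first formula is (1). Thus (1) extends to $A$, and $\Gamma(E_\pi)\cong\pi*A^n$. The second says that $f$ acts as $\Gamma(T)$. Thus $\Gamma$ is fully faithful, and it is a homeomorphism on each space of morphisms.

### Step 3. An idempotent is a bundle

Let $e\in M_n(A)$ be idempotent. By Lemma 2 it is a continuous function.

Let $R$ be the Banach algebra of continuous kernels $\mathcal G\times_B\mathcal G\to M_n(\mathbb C)$, with the supremum norm and the product

$$
(k\circ l)(g,h)=\int k(g,t)\,l(t,h)\,dt .
$$

Call a kernel *degenerate* if it equals $X(g)Y(h)$, where $X$ is an $n\times m$ matrix over $C$ and $Y$ is an $m\times n$ matrix over $C$, for some $m$.

The degenerate kernels form a two-sided ideal. Sums are formed by concatenating the matrices. Multiplying on the left by an element of $R$ changes only $X$, and multiplying on the right changes only $Y$. This ideal is dense by Stone–Weierstrass.

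The kernel $e(gh^{-1})$ is idempotent in $R$, because $e*e=e$. By Lemma 1 it is degenerate. Replacing $h$ by $h^{-1}$ and renaming $Y$, we obtain

$$
e(gh)=X(g)\,Y(h). \tag{4}
$$

In particular, $(X*Y)(g)=\int X(s)Y(s^{-1}g)\,ds=e(g)$. Put

$$
u=Y*e,\qquad v=e*X,\qquad \pi=Y*e*X .
$$

Then $v*u=e$ and $u*v=\pi$. Hence $\pi$ is idempotent, and $u\colon e\to\pi$ is an isomorphism with inverse $v$.

Finally, $\pi=u*X=Y*v=u*e*v$. So (4) gives

$$
\begin{aligned}
\pi(g)\,\pi(h)&=\iint u(s)\,X(s^{-1}g)\,Y(ht^{-1})\,v(t)\,ds\,dt\\
&=\iint u(s)\,e(s^{-1}ght^{-1})\,v(t)\,ds\,dt=\pi(gh).
\end{aligned}
$$

Thus $\pi$ is multiplicative, and $e*A^n\cong\pi*A^m\cong\Gamma(E_\pi)$. This proves (a). ∎

## 4. Proof of (b)

We use two textbook facts [K, II.3], [Bl, §§5 and 8].

- For a unital $C^*$-algebra $D$, the natural maps $e\mapsto[e]$ and $(e,\alpha)\mapsto[\alpha+1-e]$ identify $K^{-j}(\mathrm{Proj}(D))$ with $K_j(D)$, for $j=0,1$.
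- The functors $K_j$ commute with inductive limits of $C^*$-algebras.

Let $S\subset\widehat{\mathcal G}$ be compact and open. Over a compact trivialising neighbourhood $N$, it meets only finitely many sheets of $N\times\widehat G$, each in a closed and open set. So the fibre $S_b$ is finite and locally constant in $b$. Hence

$$
p_S(g)=\sum_{\sigma\in S_b}(\dim\sigma)\operatorname{tr}\sigma(g)
$$

is continuous.

By Schur orthogonality, $p_S$ is a central projection of $A$. On $L^2(\mathcal G_b)$ it projects onto the span of the matrix coefficients of the representations in $S_b$. The sets $S$ are directed under inclusion, so the $A_S=p_S*A$ form a directed family of closed ideals, each with a unit.

For $f\in C$, the continuous functions

$$
b\longmapsto\|f-p_S*f\|_{L^2(\mathcal G_b)}
$$

decrease as $S$ grows. By (FH) and the Peter–Weyl theorem, they tend to zero at each point. By Dini's theorem, they tend to zero uniformly. Since $\|\cdot\|\le|\cdot|_2$, the ideal $\bigcup_S A_S$ is dense in $A$.

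By Lemma 1, every idempotent matrix over $A$ has entries in some $A_S$. As $A_S$ is an ideal, morphisms between such idempotents also have entries in $A_S$. Thus $\mathrm{Proj}(A)$ is the directed union of the full subcategories $\mathrm{Proj}(A_S)$.

Each generator and each relation of $K^0$ or $K^{-1}$ involves only finitely many objects. Using (a), we conclude for $j=0,1$ that

$$
K^{-j}_{\mathcal G}(B)\cong K^{-j}(\mathrm{Proj}(A))=\varinjlim_S K^{-j}(\mathrm{Proj}(A_S))\cong\varinjlim_S K_j(A_S)\cong K_j(A).
$$

Periodicity gives all other degrees. This completes the proof of the Theorem. ∎

## 5. The two indices agree

Write $\kappa\colon K^0_{\mathcal G}(B)\to K_0(A)$ for the map induced by $\Gamma$. By Step 2, $\kappa[E_\pi]=[\pi]$.

Both index maps of [NT] are evaluated on a symbol class by choosing an invariant elliptic family $F$ with that symbol. We may take $F$ to have order zero. Only the following data matter.

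- The fibrewise $L^2$-sections form Hilbert $C(B)$-modules $H^0$ and $H^1$, with a continuous unitary action $U$ of $\mathcal G$.
- The operator $F\colon H^0\to H^1$ is invariant and adjointable.
- It is invertible modulo the algebra $J$ of invariant compact operators on $H=H^0\oplus H^1$.

We recall the two definitions from [NT, §§4 and 6].

A pair of invariant finite-dimensional subbundles $\mathrm{KER}\subset H^0$ and $\mathrm{COK}\subset H^1$ is *admissible* if $F$ maps $\mathrm{KER}^\perp$ isomorphically onto $\mathrm{COK}^\perp$. The **geometric index** is $[\mathrm{KER}]-[\mathrm{COK}]$.

The **algebraic index** is $\mu(\partial F)$, where $\partial F\in K_0(J)$ is the usual boundary class. The map $\mu\colon K_0(J)\to K_0(A)$ is induced by the corner embedding

$$
\Phi\colon J\to\mathcal K(H)\otimes_{C(B)}A,\qquad \Phi(T)=(T\otimes1)\int U_g\otimes\lambda_g\,dg,
$$

followed by the Morita map to $K_0(A)$. Here $\lambda$ is the left regular representation, so $\Phi(T)$ is just the function $g\mapsto T_bU_g$. We use right modules for both $\kappa$ and $\mu$. Mixing conventions would replace each bundle by its dual.

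**Corollary** ([NT, Theorem 6.2]). *For every admissible pair,*

$$
\kappa\big([\mathrm{KER}]-[\mathrm{COK}]\big)=\mu(\partial F).
$$

*Under (FH), the geometric index is therefore independent of the pair, and the isomorphism $\kappa$ identifies the two indices.*

*Proof.* Let $P,Q\in J$ be the orthogonal projections onto $\mathrm{KER}$ and $\mathrm{COK}$. The operator $F(1-P)$ equals $F$ modulo $J$. Its polar part $w\colon H^0\to H^1$ satisfies $1-w^*w=P$ and $1-ww^*=Q$. The standard formula for the boundary map [Bl, §8.3] gives $\partial F=[P]-[Q]$.

Embed $\mathrm{KER}$ isometrically in some $B\times\mathbb C^n$, ignoring the action. Extending by zero gives a partial isometry $z\colon H\to C(B)^n$ with $z^*z=P$. It conjugates $\Phi(P)$ to the function $g\mapsto z_bU_gz_b^*$. This is a multiplicative matrix whose bundle is $\mathrm{KER}$. Hence $\mu[P]=\kappa[\mathrm{KER}]$. In the same way, $\mu[Q]=\kappa[\mathrm{COK}]$. ∎

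**Existence of admissible pairs.** The Corollary does not depend on how a pair is produced. For completeness, we show that under (FH) one exists after replacing $F$ by $F\oplus1_W$, for a suitable equivariant vector bundle $W$. This replacement changes neither index. Adding a finite-dimensional bundle is a device of Atiyah and Singer [AS].

For $\xi\in H^0$, define an equivariant operator on the field $L^2(\mathcal G_b)$ by

$$
j_\xi(f)=\int f(g)\,U_g\xi\,dg .
$$

Then $\|j_\xi\|\le\|\xi\|$, and $j_\xi j_\eta^*$ is the average of the rank-one operator $\xi\langle\eta,\cdot\rangle$. Such averages span a dense subspace of the invariant compact operators on $H^0$.

Put $\xi_S=j_\xi(p_S)$. Then $j_\xi(p_S*f)=j_{\xi_S}(f)$, and $\xi_S\to\xi$ by the Dini argument of §4. So $j_\xi$ is a norm limit of operators that factor through the equivariant vector bundles with fibres $p_S*L^2(\mathcal G_b)$.

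Let $F'$ be an inverse of $F$ modulo $J$. Approximating $1-F'F$ in this way gives a bundle $W$ and equivariant maps $i,j\colon W\to H^0$ such that $F'F+ij^*$ is invertible. Put

$$
\widetilde F=F\oplus1_W,\qquad \mathrm{KER}=\{(jw,w):w\in W\}.
$$

Then $\mathrm{KER}^\perp=\{(x,-j^*x)\}$. The composite of $\widetilde F$ with $(F',-i)$ sends $(x,-j^*x)$ to $(F'F+ij^*)x$. So $\widetilde F|_{\mathrm{KER}^\perp}$ has an adjointable left inverse, and is an isomorphism onto an orthogonally complemented submodule.

Let $Q$ be the projection onto the complement of that submodule. It is invariant. The operator $Q\widetilde F$ vanishes on $\mathrm{KER}^\perp$, so it is compact. Since $\widetilde F$ is invertible modulo compact operators, $Q$ is compact too. The range of a compact projection is a finitely generated projective $C(B)$-module, and this gives the required bundle $\mathrm{COK}$.
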